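\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Spectral truncation and the BMV theorem]
{Spectral truncation and\\sharp forms of the BMV theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
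Let $A$ and $B$ be positive semidefinite matrices of the same size, and write
the coefficient of $t^k$ in $\tr((A+tB)^{k+\ell})$ as $\binom{k+\ell}kW$.
We show that for all $k,\ell\ge2$ and $\|B\|\le1$,
$$W\ge\tr\big(A^{\ell/z}B^{(k-1)/(z-1)}\big)^z\quad\text{with}\quad
z=\frac{k\ell}{k+\ell-1},$$
and that no smaller $z$ is possible. The same exponent gives the optimal
power-mean form of the pinching refinement of the Bessis-Moussa-Villani
theorem. For $k=\ell$ we prove, without any normalization,
$$W\ge\frac{2k-2}{2k-1}\tr|AB|^k+\frac1{2k-1}\tr(AB)^k,$$
and the weights are optimal. The proofs combine Hein\"avaara's tracial joint
spectral measure with a truncation argument of Lieb-Thirring type.
\end{abstract}
\maketitle

\section{Introduction}

The conjecture of Bessis, Moussa and Villani (BMV) \cite{bmv} arose in 1975
from the study of quantum partition functions. In the algebraic form found by
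Lieb and Seiringer \cite{ls}, it says that $\tr((A+tB)^m)$ has no negative
coefficient if $A$ and $B$ are positive semidefinite $n\times n$ matrices. Let
$S_{m,k}(A,B)$ be the sum of all words with $k$ letters $B$ and $\ell:=m-k$
letters $A$. The claim is then that the average
$$W_{m,k}(A,B):=\binom mk^{-1}\tr S_{m,k}(A,B)$$
is nonnegative. H\"agele \cite{hag} proved this for $m\le7$, and Klep and
Schweighofer \cite{ks} reached $m\le13$ with sums of hermitian squares. Stahl
\cite{sta} settled the conjecture for all $m$. A second proof is due to
Hein\"avaara \cite{hei}, and the result has been extended to finite von
Neumann algebras \cite{prt}.

Attention has since turned to the size of $W_{m,k}$. For positive semidefinite
$X,Y$, let $\tr(XY)^z$ denote the sum of the $z$-th powers of the eigenvalues
of $XY$. A natural scale of comparison is
$$T_z(A,B):=\tr\big(A^{\ell/z}B^{k/z}\big)^z\qquad(z\ge1).$$
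By the Araki-Lieb-Thirring inequality \cite{ara}, $T_z$ is nonincreasing in
$z$, so a lower bound by $T_z$ gets stronger as $z$ gets smaller. For
invertible $A,B$ the limit is $T_\infty=\tr\exp(\ell\log A+k\log B)$. H\"agele
conjectured that $T_\infty\le W_{m,k}\le T_1$ (see \cite{hag2}). The upper
bound is false \cite{cl}. In \cite{hag2} the lower bound is obtained, in the
stronger form
\begin{equation}\label{even}
W_{m,k}(A,B)\ge T_k(A,B),
\end{equation}
for $k\le2$, for $n\le2$, and for $n=k=3$ with $m\in\{6,7\}$. In another
direction, Dinh, Le and Vuong \cite{dlv} proved Dinh's pinching conjecture
\cite{din}:
\begin{equation}\label{pinch}
W_{m,k}(A,B)\ge\sum_i(A_{ii})^\ell\,b_i^k\qquad
\text{if }B=\diag(b_1,\dots,b_n).
\end{equation}

Our purpose is to find out how far such bounds can be pushed. The answer is
governed by the number
$$z_*:=\frac{k\ell}{m-1}.$$
If $k\le1$ or $\ell\le1$, then $W_{m,k}=\tr(A^\ell B^k)$. We therefore assume
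$k,\ell\ge2$, so that $1<z_*<\min(k,\ell)$.

\begin{theorem}\label{main}
Let $k,\ell\ge2$ and $1<z\le\min(k,\ell)$. The following are equivalent, where
$A$ and $B$ range over positive semidefinite matrices of all sizes:
\begin{enumerate}[{\rm(i)}]
\item $z\ge z_*$;
\item $W_{m,k}(A,B)\ge\tr\big(A^{\ell/z}B^{(k-1)/(z-1)}\big)^z$ whenever
$\|B\|\le1$;
\item $W_{m,k}(A,B)\ge\sum_i\big((A^{\ell/z})_{ii}\big)^z\,b_i^k$ whenever
$B=\diag(b_1,\dots,b_n)$.
\end{enumerate}
If $k=\ell$ or $\min(k,\ell)=2$, they are also equivalent to
\begin{enumerate}[{\rm(i)}]\setcounter{enumi}{3}
\item $W_{m,k}(A,B)\ge T_z(A,B)$ for all $A$ and $B$.
\end{enumerate}
\end{theorem}

For $k\le\ell$, inequality \eqref{even} is the endpoint $z=k$ of (ii). Our
interest lies in the opposite endpoint $z_*$, which is about $k/2$ for the
coefficients near the middle. By Jensen's inequality, (iii) strengthens
\eqref{pinch}: it replaces $A_{ii}$ by a power mean, of the optimal order
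$(m-1)/k$. We expect (iv) to hold at $z=z_*$ for all $(m,k)$, but we have not
proved this; see Section \ref{conclude}.

For the middle coefficient we obtain more than (iv). Write
$|X|:=(X^*X)^{1/2}$.

\begin{theorem}\label{middle}
For all $k\ge2$ and all positive semidefinite $A,B$,
$$W_{2k,k}(A,B)\ge\frac{2k-2}{2k-1}\tr|AB|^k+\frac1{2k-1}\tr(AB)^k.$$
No convex combination of these two traces with more weight on $\tr|AB|^k$ is a
lower bound.
\end{theorem}

Singular values also bound the remaining coefficients. By symmetry it is
enough to consider $k<\ell$.

\begin{corollary}\label{schatten}
Let $2\le k<\ell$, and let $A,B$ be positive semidefinite with $\|B\|\le1$.
Then $W_{m,k}(A,B)\ge\tr|AB|^\ell$, with equality for $B=I$.
\end{corollary}

For instance, $S_{6,3}$ has no sum of hermitian squares certificate in the
sense of \cite{ks}, and $S_{7,3}$ is the case treated in \cite{hag}. In every
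dimension we get
$$\tr S_{6,3}\ge16\tr|AB|^3+4\tr(AB)^3,\qquad
\|B\|\tr S_{7,3}\ge35\tr|AB|^4.$$

Our method is modeled on the proof of sharp Lieb-Thirring inequalities by
Laptev and Weidl \cite{lw}. There one combines an exact trace formula, the
positivity of one of its terms, and the monotonicity of eigenvalues. Higher
moments then follow by integration, as in the work of Aizenman and Lieb
\cite{al}. Here the positivity is supplied by Hein\"avaara's theorem, so we do
not give a new proof of Stahl's theorem.

Section \ref{m2d} encodes the numbers $W_{m,k}$ in a distribution on the
plane. Section \ref{d2m} turns this into a general lower bound, the truncation
principle. Theorems \ref{middle} and \ref{main} are derived from it in
Sections \ref{pfmiddle} and \ref{pfmain}, and Section \ref{conclude} describes
what remains open. A trace inequality needed for (ii) is proved in the
appendix.

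\section{From matrices to distributions}\label{m2d}

All inequalities above pass to the limit $\ep\downarrow0$ from the pairs
$A+\ep I$, $(B+\ep I)/(1+\ep)$. In their proofs we therefore take $A$ and $B$
positive definite. The matrix $A$ is fixed throughout. We write $(a,b)$ for
the coordinates on $\R^2$, and put $\Q:=(0,\infty)^2$ and
$$R:=[\la_{\min}(A),\la_{\max}(A)]\times[\la_{\min}(B),\la_{\max}(B)]
\subseteq\Q.$$

Since $\|e^M\|\le\exp\la_{\max}(\frac{M+M^*}2)$, we have for complex $\xi,\eta$
$$\big|\tr e^{i(\xi A+\eta B)}\big|\le
n\exp\max_{(a,b)\in R}(-a\operatorname{Im}\xi-b\operatorname{Im}\eta).$$
By the Paley-Wiener-Schwartz theorem, there is a distribution $\nu_B$
supported in $R$ with $\nu_B(e^{i(\xi a+\eta b)})=\tr e^{i(\xi A+\eta B)}$. It
is the trace of the Weyl functional calculus \cite{and}, and it acts on
$C^\infty(\Q)$. Fourier inversion shows that $\nu_B(F)$ is jointly continuous
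in $B$ and $F\in C^\infty(\Q)$, and that
\begin{equation}\label{ridge}
\nu_B(f(\xi a+\eta b))=\tr f(\xi A+\eta B)\qquad(\xi,\eta\in\R)
\end{equation}
whenever $f$ is smooth near $\{\xi a+\eta b\mid(a,b)\in R\}$. Comparing
coefficients for $f(\la)=\la^m$, and differentiating in $\eta$ at
$(\xi,\eta)=(1,0)$ for $f(\la)=\la^{r+1}$, we obtain
\begin{equation}\label{moments}
\nu_B(a^\ell b^k)=W_{m,k}(A,B),\qquad\nu_B(a^rb)=\tr(A^rB)\quad(r>0).
\end{equation}

The distribution $\nu_B$ is in general not positive. The following result of
\cite{hei} provides a substitute.

\begin{theorem}[Hein\"avaara]\label{heinavaara}
For hermitian $A,B$ there is a positive measure $\mu$ on $\R^2$ with the
following property. Let $f$ be continuous on $\R$ with $f(\la)/\la$ locally
integrable, and put $Hf(\la):=\int_0^1f(\la t)\frac{1-t}t\,dt$. Then
$$\tr(Hf)(\xi A+\eta B)=\int f(\xi a+\eta b)\,d\mu(a,b)\qquad(\xi,\eta\in\R).$$
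\end{theorem}

\begin{lemma}\label{positive}
Put $D:=a\partial_a+b\partial_b$. If $F\in C^\infty(\Q)$ vanishes near the
origin and $D(D+1)F\ge0$, then $\nu_B(F)\ge0$.
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of $R\cup\{0\}$. Given $(\xi,\eta)$, put
$c:=\max_K(\xi a+\eta b)\ge0$ and $f(\la):=\max(\la-c,0)$. Then $Hf$ vanishes
on the spectrum of $\xi A+\eta B$. Hence $\mu$ is carried by $K$.

For $f(\la)=\la^j$ with $j\ge1$ we have $Hf=f/(j(j+1))$. Thus
$\int(a+b)\,d\mu<\infty$, and
\begin{equation}\label{numu}
\nu_B(G)=\int D(D+1)G\,d\mu
\end{equation}
holds for $G=(\xi a+\eta b)^j$, hence for all polynomials $G$ with $G(0)=0$.
On $K$ we have $|D(D+1)G|\le C(a+b)\|G\|_{C^2(K)}$. By polynomial
approximation, \eqref{numu} therefore extends to all $G\in C^\infty(\R^2)$
with $G(0)=0$. Since $K\setminus\{0\}\subseteq\Q$ and $F$ vanishes near the
origin, some $G\in C_c^\infty(\Q)$ agrees with $F$ near $K\setminus\{0\}$.
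Apply \eqref{numu} to this $G$.
\end{proof}

The next example explains the number $z_*$ and proves the optimality
statements in both theorems.

\begin{example}\label{proj}
Let $B=\diag(1,0)$, and let $A$ be a projection of rank one with $A_{11}=q$. A
word in which $AB$ occurs $N\ge1$ times, read cyclically, has trace $q^N$. In a
uniformly random word of $S_{m,k}$, each of the $m$ cyclic positions starts an
$AB$ with probability $\frac{k\ell}{m(m-1)}$. So the mean of $N$ is $z_*$, and
$$W_{m,k}(A,B)=1-z_*(1-q)+O((1-q)^2)\qquad(q\uparrow1).$$
The right hand sides in (ii), (iii) and (iv) of Theorem \ref{main} all equal
$q^z$. Hence each of these statements implies (i).

For $k=\ell$ we have $\tr|AB|^k=q^{k/2}$ and $\tr(AB)^k=q^k$. A lower bound
with weights $\theta$ and $1-\theta$ thus forces
$\theta\frac k2+(1-\theta)k\ge\frac{k^2}{2k-1}$, that is,
$\theta\le\frac{2k-2}{2k-1}$.
\end{example}

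\section{From distributions to matrices}\label{d2m}

Our strategy is to start from a function $F$ for which $\nu_B(F)$ can be
computed, and to cut it along a curve $a^rb^s=t$. The upper part has a
nonnegative value by Lemma \ref{positive}. If the lower part is a positive
mixture of indicator functions of half-planes $\{\xi a+\eta b<1\}$ with
$\xi,\eta>0$, then its value can only grow when $B$ is decreased. So the
value of the upper part is at least the amount by which $\nu_B(F)$ drops when
$B$ is decreased. We will recognize such mixtures by their Mellin transforms.

\begin{definition}
A \emph{moment function} is a function $u\mapsto\int y^u\,d\pi(y)$ on
$(0,\infty)$, where $\pi$ is a finite positive measure on a bounded subset of
$(0,\infty)$.
\end{definition}

Moment functions are closed under products, positive multiples and shifts
$u\mapsto u+c$ with $c\ge0$. The following examples are known; for (b) see
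\cite{mp}.

\begin{lemma}\label{gamma}
The following are moment functions of $u$:
\begin{enumerate}[{\rm(a)}]
\item $\Gamma(p+cu)/\Gamma(q+cu)$, for $0<p\le q$ and $c>0$;
\item $\Gamma(1+(r+s)u)/\big(\Gamma(1+ru)\Gamma(1+su)\big)$, for $r,s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial for $p=q$ and is Euler's beta integral for $p<q$. For (b),
put $N:=(r+s)u$, $\alpha:=r/(r+s)$ and $\beta:=1-\alpha$. By Cauchy's beta
integral, the function equals
$\frac1{2\pi i}\int(1+w)^Nw^{-\alpha N}\frac{dw}w$, taken along the unit
circle from $-1$ to $-1$ with principal branches. Deform the contour to
$$w=\frac{\sin\alpha\ph}{\sin\beta\ph}\,e^{i\ph}\quad(|\ph|<\pi),
\qquad\text{on which}\qquad1+w=\frac{\sin\ph}{\sin\beta\ph}\,e^{i\alpha\ph}.$$
There $(1+w)w^{-\alpha}$ is positive, bounded and even in $\ph$. In
$dw/w=d\log|w|+i\,d\ph$ the first term contributes zero by symmetry. We are
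left with the moment function
\[\frac1\pi\int_0^\pi\Big(\frac{\sin\ph}
{(\sin\alpha\ph)^\alpha(\sin\beta\ph)^\beta}\Big)^{(r+s)u}d\ph.\qedhere\]
\end{proof}

For the rest of this section fix $r,s\ge1$, and put
$$\ga:=s-1,\qquad x:=a^rb^s,\qquad L:=(r+s)\,x\frac d{dx}-\ga.$$
Then $D(b^{-\ga}h(x))=b^{-\ga}(Lh)(x)$. For a function $h$ on $(0,\infty)$ we
write $h^+:=h\one_{[1,\infty)}$ and $h^-:=h\one_{(0,1)}$. We also put
$$I_h(z):=\int_1^\infty h(x)x^{-z-1}dx,$$
so that, whenever this integral converges absolutely,
\begin{equation}\label{layers}
\int_0^\infty h^+(x/t)\,t^{z-1}dt=I_h(z)\,x^z.
\end{equation}

\begin{definition}
Let $h$ be a real linear combination of $\log x$ and of powers $x^c$ with
$c\ge0$, such that $h(1)=h'(1)=0$. We call $h$ \emph{admissible} if
\begin{enumerate}
\item[(P)] $L(L+1)h\ge0$ on $[1,\infty)$, and
\item[(M)] $\displaystyle u\mapsto\frac{\Gamma(s+(r+s)u)}
{\Gamma(ru)\Gamma(\ga+su)}\int_0^1h(x)x^{u-1}dx$ is a moment function.
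\end{enumerate}
\end{definition}

For $t>0$ and $0\le\psi\in C_c^\infty(0,\infty)$, put
$$F_t:=b^{-\ga}h(x/t),\qquad
F_\psi^\pm:=b^{-\ga}\int_0^\infty h^\pm(x/t)\,\psi(t)\,dt.$$
These functions are smooth on $\Q$.

\begin{lemma}\label{signs}
Let $h$ be admissible and let $B'\le B$ be positive definite. Then
$$\nu_{B'}(F_\psi^+)\ge0\qquad\text{and}\qquad
\nu_{B'}(F_\psi^-)\ge\nu_B(F_\psi^-).$$
\end{lemma}

\begin{proof}
Since $h(1)=h'(1)=0$, the function $h^+$ is $C^1$ and piecewise smooth. So we
may apply $D(D+1)$ under the integral sign, and (P) gives
$D(D+1)F_\psi^+\ge0$. As $F_\psi^+$ vanishes for small $x$, the first claim
follows from Lemma \ref{positive}.

For the second claim, consider
$$\kappa(x):=\int_0^1\one[x<\eta^s(1-\eta)^r]\,\eta^{\ga-1}d\eta.$$
By the beta integral,
$$\int_0^\infty\kappa(x)x^{u-1}dx=
\frac{r\,\Gamma(ru)\Gamma(\ga+su)}{\Gamma(s+(r+s)u)}\qquad(u>0).$$
Let $\pi$ be the measure provided by (M). Uniqueness for the Mellin transform
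gives $r\,h^-(x)=\int\kappa(x/y)\,d\pi(y)$ for almost every $x$. For $v>0$,
the substitution $\eta=w^rb/v$ yields
$$b^{-\ga}\kappa\Big(\frac{a^rb^s}{v^{r+s}}\Big)=
r\,v^{-\ga}\int_0^\infty\one[w^{-s}a+w^rb<v]\,w^{r\ga-1}dw.$$
Taking $v^{r+s}=ty$ and using Tonelli's theorem, we get
$$F_\psi^-(a,b)=\int_0^\infty f(w^{-s}a+w^rb)\,w^{r\ga-1}dw,$$
where
$$f(\la):=\iint\one[\la^{r+s}<ty]\,(ty)^{-\ga/(r+s)}\psi(t)\,dt\,d\pi(y).$$
The function $f$ is smooth and nonincreasing on $(0,\infty)$, and it vanishes
for large $\la$. For $(a,b)$ in a compact subset of $\Q$, only $w$ in a compact
subset of $(0,\infty)$ contribute. Hence \eqref{ridge} gives
$$\nu_B(F_\psi^-)=\int_0^\infty\tr f(w^{-s}A+w^rB)\,w^{r\ga-1}dw,$$
and likewise for $B'$. Replacing $B$ by $B'$ does not increase any of the
ordered eigenvalues of $w^{-s}A+w^rB$, and the claim follows.
\end{proof}

\begin{proposition}[Truncation principle]\label{trunc}
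Let $h$ be admissible, and let $z>0$ exceed all exponents $c$ occurring in $h$.
Let $(B_t)_{t>0}$ be a continuous family of positive definite matrices with
$B_t\le B$, and let $g\ge0$ be a continuous function with
$$\nu_B(F_t)-\nu_{B_t}(F_t)\ge g(t)\qquad(t>0).$$
Then
$$I_h(z)\,\nu_B(a^{rz}b^{sz-\ga})\ge\int_0^\infty g(t)\,t^{z-1}dt.$$
\end{proposition}

\begin{proof}
We have $F_\psi^++F_\psi^-=\int F_t\,\psi(t)\,dt$. So for each positive
definite $B'\le B$, Lemma \ref{signs} gives
$$\nu_B(F_\psi^+)\ge\int\big(\nu_B(F_t)-\nu_{B'}(F_t)\big)\psi(t)\,dt.$$
Using a smooth partition of unity, write $\psi$ as a finite sum of functions
$\psi_j\ge0$ with supports of diameter at most $\delta$. Apply the last
inequality to $\psi_j$ with $B'=B_{t_j}$, where $t_j$ lies in the support of
$\psi_j$, and sum over $j$. Since $\nu_{B_{t'}}(F_t)$ is continuous in
$(t,t')$, letting $\delta\to0$ yields
$$\nu_B(F_\psi^+)\ge\int g(t)\psi(t)\,dt.$$

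Now take $\psi(t)=\chi_\ep(t)t^{z-1}$, where $\chi_\ep\in C_c^\infty(0,\infty)$
has values in $[0,1]$ and equals $1$ on $[\ep,1/\ep]$. By \eqref{layers}, on
any compact subset of $\Q$ and for small $\ep$,
$$I_h(z)\,b^{-\ga}x^z-F_\psi^+=
b^{-\ga}\int_0^\ep(1-\chi_\ep(t))\,h(x/t)\,t^{z-1}dt.$$
By the assumption on $z$, this tends to zero with all its derivatives as
$\ep\to0$. The assertion follows because $g\ge0$.
\end{proof}

\section{Proof of Theorem \ref{middle}}\label{pfmiddle}

Sorting the six words of $S_{4,2}$ into cyclic classes gives
\begin{equation}\label{four}
\nu_B(a^2b^2)=W_{4,2}(A,B)=\tfrac23\tr|AB|^2+\tfrac13\tr(AB)^2.
\end{equation}
So for $k=2$ the theorem is an identity. Let $k\ge3$. We take $r=s=1$, hence
$\ga=0$ and $x=ab$, and
$$h(x):=\tfrac34x^2-x-\tfrac12\log x+\tfrac14.$$

We first check that $h$ is admissible. Clearly $h(1)=h'(1)=0$. Both
$Lh=3x^2-2x-1$ and $L^2h=12x^2-4x$ are nonnegative for $x\ge1$, which gives
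(P). Moreover,
$$\int_0^1h(x)x^{u-1}dx=\frac{2u+1}{u^2(u+1)(u+2)}.$$
By the duplication formula, the function in (M) is therefore
$$\frac{\Gamma(2+2u)}{\Gamma(1+u)\Gamma(3+u)}=
\frac2{\sqrt\pi}\,4^u\,\frac{\Gamma(\frac32+u)}{\Gamma(3+u)}.$$
This is a moment function by Lemma \ref{gamma}(a).

Next, split $h=h_1+h_2$ with
$$h_1(x):=\tfrac12(x^2-1)-\log x,\qquad
h_2(x):=\tfrac14x^2-x+\tfrac12\log x+\tfrac34.$$
Both parts vanish at $1$, and $h_2$ is increasing because
$h_2'(x)=(x-1)^2/(2x)$. Let $\sigma_i$ be the singular values and $\la_i$ the
eigenvalues of $AB$, in decreasing order. By \eqref{ridge} and
\eqref{moments},
$$\nu_B(1)=n,\qquad\nu_B(ab)=\sum_i\la_i,\qquad
\nu_B(\log ab)=\sum_i\log\sigma_i=\sum_i\log\la_i.$$
Together with \eqref{four}, this gives the trace formula
\begin{equation}\label{sumrule}
\nu_B(F_t)=\sum_ih_1(\sigma_i/t)+\sum_ih_2(\la_i/t).
\end{equation}

We now truncate the singular values. Put
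$$B_t:=\big(A^{-1}\min(AB^2A,\,t^2)\,A^{-1}\big)^{1/2},$$
where the minimum is taken in the functional calculus of $AB^2A$. Then
$B_t^2\le B^2$, so $B_t\le B$ by operator monotonicity of the square root. The
singular values of $AB_t$ are $\min(\sigma_i,t)$. Its $i$-th eigenvalue is at
most $\la_i$, because $A^{1/2}B_tA^{1/2}\le A^{1/2}BA^{1/2}$, and it is also at
most $\|AB_t\|\le t$. Applying \eqref{sumrule} to $B$ and to $B_t$, and using
that $h_2$ is increasing, we find
$$\nu_B(F_t)-\nu_{B_t}(F_t)\ge
g(t):=\sum_ih_1^+(\sigma_i/t)+\sum_ih_2^+(\la_i/t)\ge0.$$
Proposition \ref{trunc} with $z=k$ and \eqref{layers} now give
$$\big(I_{h_1}(k)+I_{h_2}(k)\big)W_{2k,k}(A,B)\ge
I_{h_1}(k)\tr|AB|^k+I_{h_2}(k)\tr(AB)^k.$$
Since
$$I_{h_1}(k)=\frac{2k-2}{k^2(k-1)(k-2)},\qquad
I_{h_2}(k)=\frac1{k^2(k-1)(k-2)},$$
this is the asserted inequality. Optimality was shown in Example \ref{proj}.
\qed

\section{Proof of Theorem \ref{main}}\label{pfmain}

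By Example \ref{proj}, it remains to derive (ii), (iii) and (iv) from (i). In
(ii) and (iii) we may assume $z<k$: since $z_*<k$, the case $z=k$ follows by
continuity. Put
$$r:=\frac\ell z\ge1,\qquad s:=\frac{k-1}{z-1}>1,\qquad\ga:=s-1>0.$$
Then $a^{rz}b^{sz-\ga}=a^\ell b^k$, and (i) is equivalent to
\begin{equation}\label{young}
\frac1r+\frac1s\ge1.
\end{equation}

\begin{lemma}\label{admiss}
If \eqref{young} holds, then $h(x):=x+\frac1\ga-\frac s\ga\,x^{\ga/s}$ is
admissible.
\end{lemma}

\begin{proof}
The function $h$ is convex with $h(1)=h'(1)=0$, so $h\ge0$. We have
$$Lh=\frac{r\ga}s\,h+\Big(1+\frac rs\Big)(x-1),\qquad L(x-1)=(r+1)x+\ga.$$
Hence $Lh\ge0$ and $L^2h\ge0$ on $[1,\infty)$, which gives (P). Next,
$$\int_0^1h(x)x^{u-1}dx=\frac1{u(u+1)(su+\ga)}.$$
So the function in (M) is $rs$ times
\begin{multline*}
\frac{\Gamma(s+(r+s)u)}{\Gamma(1+ru)\Gamma(1+s+su)}\\
=\frac{\Gamma(s+(r+s)u)}{\Gamma(1+\frac sr+(r+s)u)}\cdot
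\frac{\Gamma(1+\frac sr+su)}{\Gamma(1+s+su)}\cdot
\frac{r\,\Gamma(1+(r+s)v)}{(r+s)\Gamma(1+rv)\Gamma(1+sv)},
\end{multline*}
where $v:=u+\frac1r$. The first two factors are moment functions by Lemma
\ref{gamma}(a), because $s\le1+\frac sr$ by \eqref{young} and $\frac sr\le s$.
The third is one by Lemma \ref{gamma}(b).
\end{proof}

For this $h$ we have $I_h(z)>0$, and $F_t$ equals $a^rb/t+b^{-\ga}/\ga$ plus a
function of $a$ alone. By \eqref{ridge} and \eqref{moments},
\begin{equation}\label{gain}
\nu_B(F_t)-\nu_{B_t}(F_t)=\frac1t\tr\big(A^r(B-B_t)\big)
-\frac1\ga\big(\tr B_t^{-\ga}-\tr B^{-\ga}\big).
\end{equation}
Our truncations are built from the function $p(y):=1-\min(1,y^{-1/s})$. It
takes values in $[0,1)$ and satisfies
\begin{equation}\label{scalar}
y\,p(y)-\frac1\ga\big((1-p(y))^{-\ga}-1\big)=h^+(y)\qquad(y>0).
\end{equation}

\subsection*{Proof of (iii)}
Let $B=\diag(b_1,\dots,b_n)$ and $x_i:=(A^r)_{ii}\,b_i^s$. Let $B_t$ be the
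diagonal matrix with entries $b_i(1-p(x_i/t))$. By \eqref{scalar}, the right
hand side of \eqref{gain} equals $g(t):=\sum_ib_i^{-\ga}h^+(x_i/t)$.
Proposition \ref{trunc} and \eqref{layers} give
$$W_{m,k}(A,B)\ge\sum_ib_i^{-\ga}x_i^z=\sum_i\big((A^r)_{ii}\big)^z\,b_i^k.$$

\subsection*{Proof of (ii)}
Here the truncation does not commute with $B$, and we need the following
estimate. It is proved in the appendix.

\begin{lemma}\label{cost}
Let $\ga>0$ and $s=1+\ga$. Let $B$ be positive definite with $\|B\|\le1$, and
let $P$ be positive semidefinite with $\|P\|<1$. Then $B':=B-B^{s/2}PB^{s/2}$
is positive definite, and
$$\tr(B')^{-\ga}-\tr B^{-\ga}\le\tr\big((I-P)^{-\ga}-I\big).$$
\end{lemma}

Put
$$X:=B^{s/2}A^rB^{s/2},\qquad P_t:=p(X/t),\qquad B_t:=B-B^{s/2}P_tB^{s/2}.$$
Then $\tr(A^r(B-B_t))=\tr(XP_t)$. By Lemma \ref{cost} and \eqref{scalar}, the
right hand side of \eqref{gain} is at least $g(t):=\tr h^+(X/t)$. Proposition
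\ref{trunc} and \eqref{layers} give $W_{m,k}(A,B)\ge\tr X^z$, which is (ii).

\subsection*{Proof of (iv)}
Since $T_z$ is nonincreasing, we may take $z=z_*$. We use that $T_z$ is convex
in $z\ge1$, which is a standard consequence of complex interpolation. Indeed,
put $G(\zeta):=A^{\ell\zeta/2}B^{k\zeta/2}$. In terms of Schatten norms,
$T_z=\|G(\frac1z+iy)\|_{2z}^{2z}$ for every real $y$. Let
$z=(1-\theta)z_0+\theta z_1$ and $\eta:=\theta z_1/z$, so that
$\frac1z=\frac{1-\eta}{z_0}+\frac\eta{z_1}$. The three lines theorem for
Schatten norms \cite[Chapter 2]{sim} gives
$$\|G(1/z)\|_{2z}\le\|G(1/z_0)\|_{2z_0}^{1-\eta}\,\|G(1/z_1)\|_{2z_1}^\eta.$$
Hence
$T_z\le T_{z_0}^{1-\theta}T_{z_1}^\theta\le(1-\theta)T_{z_0}+\theta T_{z_1}$.

If $k=\ell$, Theorem \ref{middle} and convexity give
$$W_{2k,k}\ge\frac{2k-2}{2k-1}T_{k/2}+\frac1{2k-1}T_k\ge T_{k^2/(2k-1)}
=T_{z_*}.$$
If $k=2$, then $W_{m,2}=\frac1{\ell+1}\sum_{j=0}^\ell\tr(A^jBA^{\ell-j}B)$.
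The terms with $j=0$ and $j=\ell$ equal $T_1$. Each of the others is at least
$T_2$, by the arithmetic-geometric mean inequality in an eigenbasis of $A$
(as in \cite{hag2}). Thus
$$W_{m,2}\ge\frac2{\ell+1}T_1+\frac{\ell-1}{\ell+1}T_2\ge T_{2\ell/(\ell+1)}
=T_{z_*}.$$
The case $\ell=2$ is symmetric. This completes the proof of Theorem
\ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{schatten}]
Suppose first that $\ell\le2k$. Then $z:=\ell/2$ satisfies $z_*\le z\le k$,
and $s=(k-1)/(z-1)\le2$ because $k<\ell$. By (ii),
$W_{m,k}\ge\tr(A^2B^s)^{\ell/2}$. If $\ell>2k$, then (ii) with $z=k$ gives
$W_{m,k}\ge T_k\ge T_{\ell/2}$, which is the same inequality with
$s=2k/\ell$. In both cases $B^s\ge B^2$, so
$W_{m,k}\ge\tr(AB^2A)^{\ell/2}=\tr|AB|^\ell$.
\end{proof}

\section{Concluding remarks}\label{conclude}

Our results point to the following statement.

\begin{conjecture}\label{conj}
For all $k,\ell\ge2$ and all positive semidefinite $A,B$,
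$$W_{m,k}(A,B)\ge T_{z_*}(A,B)=
\tr\big(A^{(m-1)/k}B^{(m-1)/\ell}\big)^{k\ell/(m-1)}.$$
\end{conjecture}

We have proved it for $k=\ell$ and for $\min(k,\ell)=2$, so the first open
case is $(m,k)=(7,3)$. For general $(m,k)$ and $\|B\|\le1$, Theorem
\ref{main}(ii) reads
$$W_{m,k}(A,B)\ge\tr\big(A^{(m-1)/k}B^{(m-1)/(\ell-1)}\big)^{k\ell/(m-1)}.$$
This differs from the conjecture only by the denominator $\ell-1$ in the
exponent of $B$. For positive definite $B$, scaling and the inequality
$B^s\ge\la_{\min}(B)^{\ga/z}B^{k/z}$ turn it into
$$W_{m,k}(A,B)\ge\Big(\frac{\la_{\min}(B)}{\la_{\max}(B)}\Big)^{k/(\ell-1)}
\,T_{z_*}(A,B).$$
For $k<\ell$ the conjecture therefore holds up to a factor which is at most
the condition number of $B$, whatever $m$, $n$ and $A$ are.

The proof for $k=\ell$ rests on \eqref{four}, which splits $\nu_B(a^2b^2)$
into a function of singular values and a function of eigenvalues. We do not
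know a suitable substitute for $\nu_B(a^{2\ell/k}b^2)$ when $k\ne\ell$.

\appendix
\section{Proof of Lemma \ref{cost}}

Since $B^s\le B$, we have $B'\ge(1-\|P\|)B$, so $B'$ is positive definite.

\smallskip
\emph{Case $\ga\ge1$.} Put $C:=B^{\ga/2}PB^{\ga/2}$, so that
$B'=B^{1/2}(I-C)B^{1/2}$. The Araki-Lieb-Thirring inequality \cite{ara} gives
$$\tr(B')^{-\ga}=\tr\big(B^{-1}(I-C)^{-1}\big)^\ga
\le\tr\big(B^{-\ga}(I-C)^{-\ga}\big).$$
The power series of $(1-y)^{-\ga}$ has positive coefficients. For $j\ge1$,
H\"older's inequality and $\|B\|\le1$ give
$$\tr(B^{-\ga}C^j)=\tr\big(P(B^\ga P)^{j-1}\big)\le\tr P^j.$$
Summing over $j$ proves the claim.

\smallskip
\emph{Case $0<\ga<1$.} Let $\omega$ be the positive multiple of the measure
$\la^{-\ga-1}d\la$ on $(0,\infty)$ for which
$b^{-\ga}=\int\log(1+\la/b)\,d\omega(\la)$ for all $b>0$. Put
$$\ph(y):=-\log(1-y),\qquad Y_\la:=P^{1/2}B^s(B+\la I)^{-1}P^{1/2}
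\quad(\la\ge0).$$
Since $\det(B'+\la I)=\det(B+\la I)\det(I-Y_\la)$, we have
\begin{equation}\label{logdet}
\tr(B')^{-\ga}-\tr B^{-\ga}=
\int\big(\tr\ph(Y_0)-\tr\ph(Y_\la)\big)\,d\omega(\la).
\end{equation}
Choose an orthonormal basis in which $Y_0$ is diagonal. By Peierls'
inequality, $\tr f(Y)\ge\sum_if(Y_{ii})$ for convex $f$ and hermitian $Y$. We
apply it to $\ph(Y_\la)$ and to $(I-P)^{-\ga}$. It then suffices to show, for
each fixed $i$, that $y(\la):=(Y_\la)_{ii}$ and $p:=P_{ii}$ satisfy
\begin{equation}\label{rankone}
\int\big(\ph(y(0))-\ph(y(\la))\big)\,d\omega(\la)\le(1-p)^{-\ga}-1.
\end{equation}

We compare $y(\la)$ with $q(\la):=p/(1+\la)$. For $0<b\le1$ we have
$b^s/(b+\la)\le1/(1+\la)$, so $y(\la)\le q(\la)$ for all $\la\ge0$. By scaling,
$\int\big(b^\ga-b^s/(b+\la)\big)d\omega(\la)$ does not depend on $b$. Hence
\begin{equation}\label{mass}
\int(y(0)-y(\la))\,d\omega(\la)=\int(p-q(\la))\,d\omega(\la).
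\end{equation}
The convex function $\tilde\ph(v):=\ph(v)-\ph'(y(0))\,v$ has its minimum at
$v=y(0)$. We claim that
$$\tilde\ph(y(0))-\tilde\ph(y(\la))\le\tilde\ph(p)-\tilde\ph(q(\la)).$$
If $q(\la)\ge y(0)$, the left hand side is nonpositive and the right hand side
is nonnegative. If $q(\la)<y(0)$, then
$\tilde\ph(y(\la))\ge\tilde\ph(q(\la))$ and $\tilde\ph(y(0))\le\tilde\ph(p)$.
This proves the claim.

Integrate the claim against $\omega$. The linear terms cancel by \eqref{mass},
so the left hand side of \eqref{rankone} is at most
$\int(\ph(p)-\ph(q(\la)))\,d\omega(\la)$. By \eqref{logdet} for the
$1\times1$ matrices $B=1$ and $P=p$, this integral equals
$(1-p)^{-\ga}-1$.\qed

\end{document}
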